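\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\SL}{\mathit{sl}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\lk}{\mathit{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Plamenevskaya's invariant and parallel transverse links}
\author{Claude}
\date{Autonomous unpublished manuscript}

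\begin{abstract}
We prove that Plamenevskaya's transverse invariant in Khovanov homology, and its refinement in Bar-Natan homology, are unchanged over $\Z$ when a component of a transverse link is moved across an embedded annulus to another transverse knot with the same self-linking number. More generally, we show that the invariant of the transverse push-off of a Legendrian knot can be computed, up to an explicit power of the Bar-Natan parameter, from any transverse link which is smoothly cobordant, in the complement of the knot, to its contact longitude.

Both results rest on a naturality theorem which involves no symplectic or quasipositivity hypothesis: a smooth surface which caps off a sublink acts on the transverse invariant as though it were unlinked from the rest of the cobordism. The same method gives a non-vanishing criterion for the invariant of a link in terms of its sublinks. These results bear on the question of whether Plamenevskaya's invariant is effective, but they do not settle it.
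\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a new method for proving that two transverse links have the same invariant in Khovanov homology. Rather than following the invariant through a sequence of braid moves, we place both links inside one larger transverse link, and recover the invariant of each by capping off the remaining components. We first recall the problem which motivates this.

Plamenevskaya \cite{Pla} assigned to a transverse link $L$ in the standard contact $\R^3$ a class
\[\psi(L)\in \Kh^{0,\SL(L)}(L),\]
defined up to sign. Lipshitz, Ng and Sarkar \cite{LNS} lifted it to Bar-Natan's deformation of Khovanov homology \cite{BN}. We use the graded form of their lift, which is a class $\psi^+(L)$ in the $\Z[H]$-module $\BN(L)$. The analogous invariant in knot Floer homology distinguishes transverse knots with the same classical invariants \cite{NOT}. For $\psi$ and $\psi^+$ this is a long-standing open problem.

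\begin{question}{\em (see Lipshitz-Ng-Sarkar \cite[Section 1]{LNS})}
\label{ques:eff}
Are $\psi$ and $\psi^+$ determined by the smooth link type and the self-linking numbers of the components?
\end{question}

Lipshitz, Ng and Sarkar showed that both invariants are preserved by negative flypes. They also showed that, once $2$ is inverted, $\psi$ does not distinguish transverse knots which become isotopic after one stabilization, and they left the corresponding statement for $\psi^+$ open. The difficulty is that a smooth isotopy between transverse links generally passes through stabilizations, each of which multiplies $\psi^+$ by $H$. Following such an isotopy therefore shows only that the two invariants agree modulo $H$-torsion.

Our first theorem removes this ambiguity when the isotopy sweeps out an embedded annulus. We write $\psi^+(L)\sim H^m\psi^+(L')$ if some smooth isotopy from $L$ to $L'$ induces an isomorphism taking the first class to the second, up to sign.

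\begin{theorem}
\label{thm:parallel}
Let $T$ and $T'$ be disjoint transverse knots, and suppose that $T\cup -T'$ is the oriented boundary of a smoothly embedded annulus $A$. Let $W$ be a transverse link, possibly empty, disjoint from $A$. If $\SL(T')-\SL(T)=2m\geq 0$, then
\[\psi^+(T\cup W)\sim H^m\,\psi^+(T'\cup W).\]
In particular, if $\SL(T)=\SL(T')$, then neither $\psi$ nor $\psi^+$ distinguishes $T\cup W$ from $T'\cup W$, over any coefficient ring.
\end{theorem}

Such annuli need not come from contact isotopies. Dynnikov and Shastin \cite[Theorem 2.1]{DS} proved that there are non-isotopic Legendrian knots which cobound an annulus along which both have zero twisting, as Dynnikov and Prasolov had conjectured \cite{DP}. Corollary \ref{cor:DS} shows that the transverse push-offs of any such pair have the same invariants.

Theorem \ref{thm:parallel} is a consequence of a statement about surfaces of any genus. Let $\Lambda$ be an oriented Legendrian knot with positive transverse push-off $\Lambda_+$, let $\nu$ be a closed tubular neighborhood of $\Lambda$, and let $\lambda\subset\partial\nu$ be a longitude with the contact framing, oriented like $\Lambda$.

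\begin{theorem}
\label{thm:longitude}
Let $B\cup W$ be a transverse link disjoint from $\nu$, and let
\[\Sigma\subset \big(\R^3\smallsetminus(\mathrm{int}\,\nu\cup W)\big)\times[0,1]\]
be a smooth oriented cobordism from $B$ to $\lambda$, every component of which meets $B$. Then
\[m=\tfrac12\big(\SL(\Lambda_+)-\SL(B)-\chi(\Sigma)\big)\]
is non-negative, and the map induced by $\Sigma\cup(W\times[0,1])$ sends $\psi^+(B\cup W)$ to $\pm H^m\psi^+(\Lambda_+\cup W)$.
\end{theorem}

Here $\lambda$ is identified with $\Lambda_+$ by an isotopy in $\nu$; see Remark \ref{rmk:convention} for our convention on braid representatives. Note that $\Sigma$ is only smooth, and that the conclusion is an exact equality rather than an equality modulo torsion. Both features come from the following naturality theorem.

\begin{theorem}
\label{thm:cap}
Let $L=U\cup V$ be a transverse link, and let $S=S_U\sqcup S_V$ be a smoothly embedded orientable cobordism in $\R^3\times[0,1]$, where $S_U$ runs from $U$ to a link $U'$, and $S_V$ runs from $V$ to the empty link and has no closed components.
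\begin{enumerate}
\item If the orientation of $L$ extends over $S$, then $m=-\tfrac12(\SL(V)+\chi(S_V))$ is non-negative and
\[\BN(S)\big(\psi^+(L)\big)=\pm H^m\,\BN(S_U)\big(\psi^+(U)\big).\]
\item If the orientation of $V$ does not extend over $S_V$, then $\BN(S)\big(\psi^+(L)\big)=0$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:cap}, we use the link splitting deformation of Batson and Seed \cite{BS}, with a formal parameter $y$ as in Gorsky and Hogancamp \cite{GH}. Inverting $y$ erases the linking between $U$ and $V$, and loses no information at the outgoing end, where only one sublink remains. This strategy is due to Gujral and Levine \cite{GL}, who used it to prove that the Khovanov map of a cobordism between \emph{split} links does not depend on how its parts are linked. What is new here is that the incoming link need not be split if one evaluates the map on $\psi^+$.

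To prove Theorem \ref{thm:longitude}, we add both transverse push-offs of $\Lambda$ to $B\cup W$. The surface $\Sigma$ takes the resulting link to the union of $W$ with three parallel copies of $\Lambda$. Any two of these copies can be capped off by an annulus, and the three resulting maps satisfy a linear relation, which comes from the Temperley-Lieb action on cables found by Grigsby, Licata and Wehrli \cite{GLW}. Theorem \ref{thm:cap} evaluates all three terms. Two of them are the classes we wish to compare, and the third is zero.

The proof of Theorem \ref{thm:cap} also yields a non-vanishing criterion, whose hypothesis on the linking is purely smooth.

\begin{theorem}
\label{thm:split}
Let $L=U\cup V$ be a transverse link. Suppose that $U$ can be split from $V$ by smooth isotopies together with changes of crossings between $U$ and $V$ from positive to negative. Then there is a homomorphism from $\Kh(L)$ to the Khovanov homology of the split union of $U$ and $V$ which sends $\psi(L)$ to $\pm\psi(U)\otimes\psi(V)$. In particular, over a field, if $\psi(U)$ and $\psi(V)$ are non-zero, then so is $\psi(L)$.
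\end{theorem}

We emphasize that these results fall short of answering Question \ref{ques:eff}. They leave open the case of two transverse knots which cannot be made parallel. We also do not determine whether the pairs in Theorem \ref{thm:parallel} with equal self-linking numbers are always related by flypes, or whether the push-offs of the Dynnikov-Shastin knots are transversely isotopic.

\subsection{Organization}
Section \ref{sec:bkgnd} fixes conventions and states the results we use from the literature. In Section \ref{sec:def}, we set up the two-colored deformation of Bar-Natan homology. In Section \ref{sec:cap}, we prove Theorems \ref{thm:cap} and \ref{thm:split}. In Section \ref{sec:parallel}, we prove Theorems \ref{thm:longitude} and \ref{thm:parallel}.

\section{Background}
\label{sec:bkgnd}

All links lie in $\R^3$ and all cobordisms lie in $\R^3\times[0,1]$.

\subsection{Bar-Natan homology}
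\label{ssec:bn}
We use the Frobenius algebra $\Z[H][x]/(x^2-Hx)$ with
\[\epsilon(1)=0,\qquad \epsilon(x)=1,\qquad \Delta(1)=x\otimes 1+1\otimes x-H(1\otimes 1).\]
Bidegrees are written as (homological, quantum), and both $x$ and $H$ have bidegree $(0,-2)$. An oriented tangle diagram $\tau$ determines a complex $C(\tau)$ over the corresponding category of dotted cobordisms \cite{BN}. It is the planar tensor product of one complex for each crossing. Write $O$ and $N$ for the oriented and the non-oriented resolutions. The complex of a positive crossing is the saddle $O\to N$, with $O$ and $N$ shifted by $(0,1)$ and $(1,2)$. The complex of a negative crossing is the saddle $N\to O$, with $N$ and $O$ shifted by $(-1,-2)$ and $(0,-1)$.

For a link diagram $D$, we regard $C(D)$ as a complex of free $\Z[H]$-modules, and write $\BN(D)$ for its homology. Setting $H=0$ gives the Khovanov complex. Changing the orientation of $D$ only shifts the bigrading.

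A cobordism is presented by a \emph{movie}, which is a sequence of planar isotopies, Reidemeister moves and Morse moves. Two movies present isotopic cobordisms if and only if they are related by the movie moves of Carter and Saito, level-preserving isotopies, and exchanges of distant moves \cite{CS}. An orientable cobordism $S$ induces a map $\BN(S)$ of quantum degree $\chi(S)$, well defined up to sign. Indeed, the two sides of each movie move induce maps of tangle complexes which are homotopic up to sign \cite[Section 8]{BN}.

We will use the following standard consequence of duality for tangles. Suppose that $\tau$ and $\tau'$ have the same oriented boundary, with $2k$ points, and let $\bar\tau\cup\tau'$ be the link obtained by gluing $\tau'$ to the reversed mirror of $\tau$. Then
\begin{equation}
\label{eqn:hom}
\Hom\big(C(\tau),C(\tau')\big)\cong C(\bar\tau\cup\tau'),
\end{equation}
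with the quantum grading on the right lowered by $k$. In particular, if $\tau$ and $\tau'$ are the two sides of a Reidemeister move, then $\bar\tau\cup\tau'$ is a $k$-component unlink, and the homology of \eqref{eqn:hom} in bidegree $(0,0)$ is $\Z$.

\subsection{Lee cycles and transverse invariants}
\label{ssec:lee}
Shade the regions of a link diagram $D$ in checkerboard fashion, leaving the unbounded region unshaded. For an edge $e$, let $x_e$ denote multiplication by $x$ on the circle through $e$. Given an orientation $o$ of $D$, set
\[X^o_e=\begin{cases} x_e&\text{if the region to the left of $e$ is shaded,}\\ H-x_e&\text{otherwise.}\end{cases}\]
The \emph{Lee cycle} $s_o(D)$ lies in the $o$-oriented resolution. It labels a circle by $x$ if the region to its left is shaded, and by $H-x$ otherwise. Thus
\begin{equation}
\label{eqn:eigen}
X^o_e\,s_o(D)=H\,s_o(D)\quad\text{for every edge }e.
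\end{equation}
At each crossing, the two arcs of this resolution lie on circles with different labels. Since $x(H-x)=0$, the saddle at any crossing annihilates $s_o(D)$.

Every transverse link is transversely isotopic to a closed braid \cite{Ben}. If $D$ is a closed braid diagram of $L$ with braid orientation $o$, then
\[\psi^+(L)=[s_o(D)]\in \BN^{0,\SL(L)}(D).\]
Setting $H=0$ gives $\pm\psi(L)$, and setting $H=1$ gives the filtered invariant of \cite{LNS}. The opposite shading gives a second invariant $\psi^-$, to which everything below applies equally. We will use the following, restated in graded form.

\begin{theorem}{\em (Lipshitz-Ng-Sarkar \cite[Section 4]{LNS})}
\label{thm:lns}
If two closed braids $L$ and $L'$ are transversely isotopic, then $\psi^+(L)\sim\psi^+(L')$. If $L$ is obtained from $L'$ by transversely stabilizing one component, then $\psi^+(L)\sim H\psi^+(L')$.
\end{theorem}

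\begin{remark}
\label{rmk:convention}
Whenever a statement involves several sublinks of one transverse link, we fix a transverse isotopy taking the whole link to a closed braid, and carry any cobordisms along by an ambient isotopy. This braids every sublink, and so specifies each class $\psi^+$. In Theorem \ref{thm:longitude}, the whole link is the union of $B\cup W$ with both push-offs of $\Lambda$. Our results hold for every such choice.
\end{remark}

After inverting $H$, a cobordism map sends $[s_o]$ to a sum of Lee classes, with one term for each orientation of the cobordism extending $o$, and with coefficients of the form $\pm H^j$. This is Rasmussen's argument \cite[Section 4]{Ras}; see \cite{SanoDiv} for the coefficients. We need only the following special case.

\begin{lemma}
\label{lem:lee}
Let $S$ be an orientable cobordism without closed components from $D$ to the empty link. If $o$ does not extend over $S$, then $\BN(S)[s_o(D)]=0$. If it does, then
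\[\BN(S)[s_o(D)]=\pm H^m,\]
where $m\geq 0$ and $-2m$ is the sum of $\chi(S)$ and the quantum degree of $s_o(D)$. The same holds for the opposite shading.
\end{lemma}

\subsection{Legendrian knots}
\label{ssec:leg}
A Legendrian knot $\Lambda$ is the core of an arbitrarily thin annulus $R$, its \emph{ribbon}, which is tangent to the contact planes along $\Lambda$ and whose oriented boundary is a transverse link $\Lambda_+\cup\Lambda_-$. The push-off $\Lambda_+$ is oriented like $\Lambda$, and $\Lambda_-$ is oriented oppositely. We have
\begin{equation}
\label{eqn:sl}
\SL(\Lambda_+)+\SL(\Lambda_-)=2\,\tb(\Lambda),\qquad \lk(\Lambda_+,\Lambda_-)=-\tb(\Lambda).
\end{equation}
Recall also that $\SL(U\cup V)=\SL(U)+\SL(V)+2\,\lk(U,V)$. In particular, $\SL(\partial R)=0$.

Every transverse knot is, up to transverse isotopy in a small neighborhood, the positive push-off of a Legendrian knot. Negative Legendrian stabilization preserves the transverse type of $\Lambda_+$, and positive Legendrian stabilization stabilizes it; see \cite{EH}.

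\section{The two-colored deformation}
\label{sec:def}

In this section, we describe the deformation of Batson and Seed \cite{BS} over $\Z[H]$, together with its cobordism maps. For $H=0$, versions of Propositions \ref{prop:funct} and \ref{prop:layer} were proved by Gujral and Levine \cite{GL}. We give short proofs over $\Z[H]$, based on the fact that the homology of an unlink is supported in one homological degree. This fact was used to construct Reidemeister maps for deformations of Khovanov homology by Baldwin, Hedden and Lobb \cite{BHL}, and for the present deformation by Sano \cite{SanoY}.

\subsection{The deformed complex}
A diagram, movie or cobordism is \emph{colored} if each of its components is declared red or blue, compatibly in the case of movies and cobordisms. A crossing is \emph{mixed} if its strands have different colors. Let $y$ be a variable of bidegree $(2,2)$. Give a strand or edge $e$ the weight $y_e=y$ if it is blue, and $y_e=0$ if it is red.

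Let $\tau$ be a colored, shaded tangle diagram with orientation $\omega$. At a crossing $c$, let $d_c$ be the saddle appearing in the differential, and let $\chi_c$ be the saddle in the opposite direction. We regard both as odd operators on the tensor factor of $c$, so that operators at different crossings anticommute. By neck-cutting,
\[d_c\chi_c+\chi_cd_c=x_e+x_{e'}-H,\]
where $e$ and $e'$ are the incoming and outgoing edges of either strand through $c$. Exactly one of the two strands has the shaded region to the left of its incoming edge. Call this strand $a(c)$, and call the other $b(c)$. The expression above equals $X^\omega_e-X^\omega_{e'}$ for $a(c)$, and $X^\omega_{e'}-X^\omega_{e}$ for $b(c)$.

\begin{definition}
The \emph{deformed complex} $C^y(\tau)$ is $C(\tau)[y]$, equipped with the operator
\[d^y=d+\sum_c\big(y_{a(c)}-y_{b(c)}\big)\chi_c\]
of bidegree $(1,0)$.
\end{definition}

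The square of $d^y$ is the sum of $y_e(X^\omega_e-X^\omega_{e'})$ over both strands at all crossings. This telescopes to
\[(d^y)^2=\sum_{e\text{ enters }\tau}y_eX^\omega_e-\sum_{e\text{ leaves }\tau}y_eX^\omega_e.\]
Hence $C^y(D)$ is a chain complex for a link diagram $D$. Likewise, if $\tau$ and $\tau'$ have the same colored, shaded and oriented boundary, then
\[\cM(\tau,\tau')=\Hom\big(C^y(\tau),C^y(\tau')\big)\]
is a chain complex. Only mixed crossings contribute to $d^y-d$, so $C^y(D)=C(D)[y]$ as a complex when $D$ has no mixed crossings. Finally, $s_o(D)$ is a cycle in $C^y(D)$ for \emph{every} orientation $o$, whether or not $o=\omega$, since it is annihilated by all saddles at crossings.

\subsection{Cobordism maps}
We write $\cH^i$ for homology in homological degree $i$.

\begin{lemma}
\label{lem:lift}
Suppose that $\bar\tau\cup\tau'$ is an unlink, and let $\cM=\cM(\tau,\tau')$. Then the natural maps
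\[\cH^0(\cM)\to\cH^0(\cM/y\cM)\quad\text{and}\quad \cH^0(\cM)\to\cH^0(\cM[y^{-1}])\]
are isomorphisms.
\end{lemma}

\begin{proof}
The complex $\cM$ is free over $\Z[y]$ and bounded below in homological degree. By \eqref{eqn:hom}, the homology of $\cM/y\cM$ is supported in homological degree $0$. The long exact sequence for multiplication by $y$ then shows that
\[y:\cH^{i-2}(\cM)\to\cH^{i}(\cM)\]
is surjective for $i\neq0$ and injective for $i\neq 1$. Since $\cM$ is bounded below, it follows that $\cH^i(\cM)=0$ whenever $i$ is negative or odd. This gives the first isomorphism. It also follows that $y:\cH^{2j}(\cM)\to\cH^{2j+2}(\cM)$ is an isomorphism for all $j\geq0$, which gives the second.
\end{proof}

Lemma \ref{lem:lift} applies to the two sides of each Reidemeister move and each Morse move. The usual map for such a move therefore lifts, uniquely up to homotopy, to a map of deformed complexes of the same bidegree. If the move involves no mixed crossings, we take the usual map itself. Composing these lifts assigns to a colored oriented movie $M$ a chain map $C^y(M)$ which reduces to the usual map at $y=0$. By uniqueness of lifts, the maps for a Reidemeister move and its inverse are homotopy inverses.

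\begin{proposition}
\label{prop:funct}
If two colored oriented movies present isotopic cobordisms, then their deformed maps are homotopic up to sign.
\end{proposition}

\begin{proof}
Maps for distant moves commute, so it is enough to consider a movie move. Its two sides present a trivial union of disks in a $4$-ball. If $\tau$ and $\tau'$ are its first and last frames, then $\bar\tau\cup\tau'$ is the boundary of these disks, which is an unlink. The two deformed maps agree up to sign and homotopy at $y=0$. By Lemma \ref{lem:lift}, they agree up to sign and homotopy.
\end{proof}

\subsection{Layering}
Let $\tau^\ell$ be the diagram obtained from $\tau$ by making red pass over blue at every mixed crossing. This operation takes Reidemeister moves to Reidemeister moves, since the strands in such a move remain totally ordered by height. It therefore takes a colored movie $M$ to a colored movie $M^\ell$. The cobordism presented by $M^\ell$ has the same red and blue parts as that presented by $M$, but the red part lies entirely above the blue part.

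At a mixed crossing $c$, write $y_{a(c)}-y_{b(c)}=\pm y$. This coefficient does not depend on which strand is on top. If $c$ is positive, then $d^y$ consists of the saddle $O\to N$ and $\pm y$ times the saddle $N\to O$. If $c$ is negative, the two coefficients are exchanged. Hence the formula
\[\theta_c|_O=\id,\qquad \theta_c|_N=\pm y\cdot\id\]
defines a map of bidegree $(0,-2)$ from the positive to the negative crossing which commutes with $d^y$. It is an isomorphism once $y$ is inverted. Tensoring these maps and their inverses over the crossings at which $\tau$ and $\tau^\ell$ differ, we obtain an isomorphism
\[\Theta_\tau:C^y(\tau)[y^{-1}]\to C^y(\tau^\ell)[y^{-1}].\]
It has bidegree $(0,w(\tau^\ell)-w(\tau))$, where $w$ denotes the writhe. It acts on each resolution by a power of $y$, up to sign, and on the $\omega$-oriented resolution by the identity.

\begin{proposition}
\label{prop:layer}
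If $M$ is a colored oriented movie from $D$ to $D'$, then, after inverting $y$,
\[\Theta_{D'}\circ C^y(M)\simeq\pm\, C^y(M^\ell)\circ\Theta_D.\]
\end{proposition}

\begin{proof}
It suffices to treat a single move, from a local tangle $\tau$ to a local tangle $\tau'$. There is nothing to prove unless it involves mixed crossings, so assume that it is a Reidemeister II or III move. This move and its layered version both preserve the writhe. Thus
\[\Theta_{\tau'}\circ C^y(M)\circ\Theta_\tau^{-1}\quad\text{and}\quad C^y(M^\ell)\]
are both homotopy equivalences of bidegree $(0,0)$. By Lemma \ref{lem:lift} and the remark following \eqref{eqn:hom}, the homotopy classes of maps of this bidegree form an infinite cyclic group. A homotopy equivalence must generate this group, so the two maps agree up to sign.
\end{proof}

\section{Capping off a sublink}
\label{sec:cap}

This section contains the proofs of Theorems \ref{thm:cap} and \ref{thm:split}. We first check that the deformation introduces no correction terms when a Lee cycle is carried along a braid isotopy.

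\begin{lemma}
\label{lem:braid}
Let $M$ be a colored movie of closed braid diagrams from $D$ to $D'$, consisting of planar isotopies and Reidemeister II and III moves. Let $o$ be the braid orientation, and define the deformed complexes using any orientation $\omega$ of $M$. Then
\[C^y(M)\big(s_o(D)\big)=\pm s_o(D').\]
\end{lemma}

\begin{proof}
Consider one Reidemeister move, between braid tangles $\tau$ and $\tau'$, and let $f$ be its deformed map. Since $f$ is defined locally, it commutes with $X^o_e$ for each edge $e$ meeting the boundary of $\tau$. By \eqref{eqn:eigen}, the component $v$ of $f(s_o(D))$ in any one resolution satisfies $X^o_ev=Hv$ for all these edges.

Every resolution of $\tau'$ other than the identity braid contains an arc joining two adjacent incoming endpoints $e$ and $e'$. On such a resolution $x_e=x_{e'}$, and so $X^o_e+X^o_{e'}=H$. It follows that $2Hv=Hv$. The chain groups are free over $\Z[H]$, so $v=0$.

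Hence only the component of $f$ between the two identity resolutions contributes. These resolutions have the same grading shift. Indeed, in a Reidemeister III move the crossings correspond in pairs, and in a Reidemeister II move the shifts of the two crossings cancel. This component therefore has bidegree $(0,0)$, and so is an integer multiple of the identity. Thus $f(s_o(D))=n\,s_o(D')$ for some $n\in\Z$. Similarly, $g(s_o(D'))=n'\,s_o(D)$, where $g$ is the map of the inverse move.

Now $gf-\id=d^yk+kd^y$ for a locally defined map $k$ of homological degree $-1$. The argument above applies to $k$, whose component between identity resolutions vanishes by parity. So $k(s_o(D))=0$. Since $s_o(D)$ is a cycle, we conclude that $nn'=1$.
\end{proof}

For the rest of this section, let $D$ be a closed braid diagram of $L=U\cup V$ with braid orientation $o$. Color $U$ red and $V$ blue, and let $D_U$ and $D_V$ be the corresponding subdiagrams. In $D^\ell$, the blue braid lies beneath the red one. We may therefore shrink it radially into the innermost region of $D_U$. This gives a movie $P$, of the kind considered in Lemma \ref{lem:braid}, from $D^\ell$ to a diagram $D_U\sqcup D_V$ with no mixed crossings. Hence
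\begin{equation}
\label{eqn:shrink}
C^y(P)\big(s_o(D^\ell)\big)=\pm\, s_o(D_U)\otimes s',
\end{equation}
where $s'$ is the Lee cycle of $(D_V,o)$ for one of the two shadings.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Choose an orientation $\omega$ of $S$, taking it to extend $o$ in case (1). Let $M$ be a movie for $S$, from $D$ to a diagram $D'$ of $U'$. The diagram $D'$ is entirely red. Thus $\Theta_{D'}$ is the identity, and the homology of $C^y(D')$ is $\BN(D')[y]$. We also have
\[\Theta_D\big(s_o(D)\big)=\pm y^p\,s_o(D^\ell)\]
for some $p\in\Z$, with $p=0$ in case (1). Proposition \ref{prop:layer} gives
\begin{equation}
\label{eqn:layered}
\big[C^y(M)(s_o(D))\big]=\pm y^p\,\big[C^y(M^\ell)(s_o(D^\ell))\big]\quad\text{in }\BN(D')[y,y^{-1}].
\end{equation}

In the cobordism presented by $M^\ell$, the two colors lie in complementary half-spaces and can be isotoped independently. This cobordism is therefore also presented by the following movie:
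\begin{itemize}
\item perform $P$;
\item run a scaled-down movie for $S_V$ in the innermost region of $D_U$;
\item run a movie for $S_U$.
\end{itemize}
By Proposition \ref{prop:funct}, we may use this movie to compute the right side of \eqref{eqn:layered}. The last two stages have no mixed crossings, so their deformed maps are the usual ones. Together with \eqref{eqn:shrink}, this gives
\[\big[C^y(M)(s_o(D))\big]=\pm y^p\cdot \BN(S_V)[s']\cdot\BN(S_U)\big(\psi^+(U)\big).\]
By Lemma \ref{lem:lee}, the right side equals $\pm H^m\BN(S_U)(\psi^+(U))$ with $m\geq0$ in case (1), and equals zero in case (2). In either case, both sides lie in $\BN(D')[y]$, which injects into $\BN(D')[y,y^{-1}]$. We may therefore set $y=0$, and the left side becomes $\BN(S)(\psi^+(L))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Take $\omega=o$. We allow one further move in our movies, namely the change of a mixed crossing $c$ from positive to negative, and assign to it the map $\theta_c$. This map is defined without inverting $y$. The layered version of the move is the constant movie, and Proposition \ref{prop:layer} continues to hold by the definition of $\Theta$.

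By hypothesis, there is such a movie $M$, without Morse moves, from $D$ to a diagram $D_1$ with no mixed crossings. Then $M^\ell$ is an isotopy from $D^\ell$ to $D_1$. Let $Q$ be the movie from $D$ to $D_U\sqcup D_V$ which consists of $M$, then the reverse of $M^\ell$, and then $P$. The movies $Q^\ell$ and $P$ present isotopic cobordisms. By Propositions \ref{prop:funct} and \ref{prop:layer} and by \eqref{eqn:shrink},
\[\big[C^y(Q)(s_o(D))\big]=\pm\,[s_o(D_U)\otimes s']\]
in $\BN(D_U\sqcup D_V)[y,y^{-1}]$, and hence in $\BN(D_U\sqcup D_V)[y]$. Setting $y=H=0$ proves the first claim. The second follows from the K\"unneth formula.
\end{proof}

\section{Parallel links}
\label{sec:parallel}

We first establish a linear relation among three cobordism maps, and then combine it with Theorem \ref{thm:cap} to prove Theorems \ref{thm:longitude} and \ref{thm:parallel}.

\subsection{A three-term relation}
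Let $K$ be a framed knot in the complement of a link $W$, and let $K^n$ denote $n$ parallel copies of $K$ on a thin annulus, oriented alternately. The annulus between the two components of $K^2$ gives cobordism maps
\[\kappa:\BN(K^2\cup W)\to\BN(W)\quad\text{and}\quad\iota:\BN(W)\to\BN(K^2\cup W).\]
Rotating this annulus through a half turn about its core gives an automorphism $\sigma$ of $\BN(K^2\cup W)$. The relation below is due to Grigsby, Licata and Wehrli \cite{GLW}. We include the argument because we need it over $\Z[H]$ and in the presence of $W$.

\begin{lemma}
\label{lem:tl}
For some choice of signs, $\sigma=\pm\id\pm\iota\circ\kappa$.
\end{lemma}

\begin{proof}
Choose a diagram of $K\cup W$ in which $K$ has the blackboard framing, and double $K$. The half turn is presented by the following movie. A Reidemeister II move creates two crossings $c$ and $c'$ between the two copies. The crossing $c'$ then travels once around $K$ by Reidemeister III moves. Finally, a Reidemeister II move cancels $c'$ against $c$.

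Call the two resolutions of $c$ or $c'$ \emph{parallel} and \emph{cut}. The first Reidemeister II map has two components \cite[Section 4.3]{BN}. One is the identity, into the resolution in which both crossings are parallel. The other consists of a saddle and a birth, into the resolution in which both are cut. The last Reidemeister II map has the two corresponding components, and vanishes on the other resolutions.

Each Reidemeister III move passes $c'$ over or under a strand. We use the map obtained by regarding both complexes as mapping cones for $c'$, as in \cite[Section 4.3]{BN}. Any choice agrees with this one up to sign and homotopy, by the remark following \eqref{eqn:hom}. This map preserves the resolution of $c$ and is triangular with respect to the resolution of $c'$. Up to sign and homotopy, its diagonal entries are the maps which slide the resolved tangles past the strand.

Since $c$ and $c'$ are resolved alike at both ends of the movie, only the diagonal entries contribute to $\sigma$. The parallel resolution contributes $\pm\id$. In the cut resolution, a saddle turns $K^2$ into a long thin unknot, which shrinks and is capped off. Meanwhile, a new unknot is born, grows along $K$, and is closed up by a saddle. This cobordism induces $\pm\iota\circ\kappa$.
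\end{proof}

Number the components of $K^3$ in order along the annulus. We use subscripts to indicate the pair of adjacent components on which $\kappa$, $\iota$ or $\sigma$ acts. After two components have been capped off, we identify the remaining one with $K$ by sliding it along the annulus.

\begin{proposition}
\label{prop:three}
For some choice of signs,
\[\kappa_{12}\circ\sigma_{23}=\pm\kappa_{12}\pm\kappa_{23}\]
as maps from $\BN(K^3\cup W)$ to $\BN(K\cup W)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:tl} to the second and third components, treating the first as part of $W$. This gives
\[\kappa_{12}\circ\sigma_{23}=\pm\kappa_{12}\pm\kappa_{12}\circ\iota_{23}\circ\kappa_{23}.\]
The cobordism inducing $\kappa_{12}\circ\iota_{23}$ is the product of $K$ with a zigzag arc, together with $W\times[0,1]$. It is isotopic to the identity cobordism.
\end{proof}

\subsection{Cobordisms to a contact longitude}

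\begin{proof}[Proof of Theorem \ref{thm:longitude}]
Choose the ribbon $R$ of $\Lambda$ in the interior of $\nu$, and consider the transverse link
\[L=B\cup\Lambda_-\cup\Lambda_+\cup W.\]
Both $R$ and $\lambda$ have the contact framing. Hence $R$ extends to an annulus in $\nu$ on which $\lambda$, $\Lambda_-$ and $\Lambda_+$ appear in this order. We identify these three knots with $K^3$, where $K=\Lambda_+$. Let
\[F=\Sigma\cup\big((\Lambda_-\cup\Lambda_+\cup W)\times[0,1]\big).\]
This is an embedded cobordism from $L$ to $K^3\cup W$, because $\Sigma$ avoids $W$ and the interior of $\nu$. Set
\[\Psi=\BN(F)\big(\psi^+(L)\big).\]
We evaluate each term of Proposition \ref{prop:three} on $\Psi$, applying Theorem \ref{thm:cap} with a different choice of $V$ each time.

For $\kappa_{23}$, take $V=\Lambda_-\cup\Lambda_+$. Then $S_V$ is an annulus, the orientation of $L$ extends, and $\SL(V)=0$. Thus
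\begin{equation}
\label{eqn:first}
\kappa_{23}(\Psi)=\pm\,\BN\big(\Sigma\cup(W\times[0,1])\big)\big(\psi^+(B\cup W)\big).
\end{equation}

For $\kappa_{12}$, take $V=B\cup\Lambda_-$. Then $S_V$ is the union of $\Sigma$ with an annulus, so $\chi(S_V)=\chi(\Sigma)$, and $S_U$ is a product. The orientation of $L$ extends, since $\lambda$ and $\Lambda_-$ are oppositely oriented. As $\Sigma$ is disjoint from $\Lambda_-\times[0,1]$,
\[\lk(B,\Lambda_-)=\lk(\lambda,\Lambda_-)=-\tb(\Lambda).\]
By \eqref{eqn:sl}, it follows that
\[\SL(V)=\SL(B)+\SL(\Lambda_-)-2\,\tb(\Lambda)=\SL(B)-\SL(\Lambda_+).\]
So the exponent in Theorem \ref{thm:cap} is the number $m$ in the statement we are proving. Thus $m\geq 0$ and
\begin{equation}
\label{eqn:second}
\kappa_{12}(\Psi)=\pm H^m\,\psi^+(\Lambda_+\cup W).
\end{equation}

For $\kappa_{12}\circ\sigma_{23}$, take $V=B\cup\Lambda_+$. The surface $S_V$ is the union of $\Sigma$ with an annulus joining $\lambda$ to $\Lambda_+$, and the whole cobordism is orientable. Every component of $\Sigma$ meets $B$, so an orientation of $S_V$ which extends that of $B$ restricts to the given orientation of $\Sigma$. The knots $\lambda$ and $\Lambda_+$ are oriented in the same direction, so this orientation disagrees with that of $\Lambda_+$. Thus
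\begin{equation}
\label{eqn:third}
\kappa_{12}\big(\sigma_{23}(\Psi)\big)=0.
\end{equation}

Proposition \ref{prop:three} and \eqref{eqn:third} show that \eqref{eqn:first} and \eqref{eqn:second} agree up to sign.
\end{proof}

If a Legendrian knot $\Lambda$ lies on a surface $A$, we write $\tw(\Lambda,A)$ for the twisting of the contact planes along $\Lambda$ relative to $A$.

\begin{corollary}
\label{cor:DS}
Let $\Lambda$ and $\Lambda'$ be Legendrian knots such that $\Lambda\cup-\Lambda'$ bounds an embedded annulus $A$ disjoint from a transverse link $W$. If $\tw(\Lambda',A)=0$, then $m=\frac12(\SL(\Lambda'_+)-\SL(\Lambda_+))$ is non-negative and
\[\psi^+(\Lambda_+\cup W)\sim H^m\,\psi^+(\Lambda'_+\cup W).\]
If also $\tw(\Lambda,A)=0$, then $m=0$.
\end{corollary}

\begin{proof}
Let $\nu$ be a thin neighborhood of $\Lambda'$. Then $\lambda=A\cap\partial\nu$ has the contact framing. Apply Theorem \ref{thm:longitude} to $\Lambda'$, with $B=\Lambda_+$ and with $\Sigma$ the trace of the isotopy from $\Lambda_+$ to $\lambda$ along $A$. For the last claim, exchange the roles of $\Lambda$ and $\Lambda'$ to see that $-m\geq 0$ as well.
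\end{proof}

\subsection{Arbitrary annuli}
It remains to reduce Theorem \ref{thm:parallel} to Corollary \ref{cor:DS}. We use the following standard facts about an annulus $A$ with Legendrian boundary $\Lambda\cup-\Lambda'$ in a tight contact manifold; see \cite[Section 3]{Hon} and \cite[Section 2]{EH}. All the isotopies involved take place in an arbitrarily small neighborhood of $A$.
\begin{enumerate}
\item[(a)] If both twisting numbers are non-positive, then $A$ can be made convex relative to its boundary. Its dividing set $\Gamma$ has no contractible closed curves, and meets $\Lambda$ in $-2\,\tw(\Lambda,A)$ points, and similarly for $\Lambda'$.
\item[(b)] If $\Gamma$ consists of arcs running from $\Lambda$ to $\Lambda'$, then $A$ can be isotoped relative to its boundary so as to be foliated by Legendrian circles. In particular, $\Lambda$ and $\Lambda'$ are Legendrian isotopic.
\item[(c)] Let $\gamma$ be a core curve of $A$ transverse to $\Gamma$, such that both components of $A\smallsetminus\gamma$ meet $\Gamma$. Then $\gamma$ can be made Legendrian by an isotopy of $A$ relative to its boundary, with $\tw(\gamma,A)=-\frac12\#(\gamma\cap\Gamma)$. Suppose, moreover, that the part of $\Gamma$ between $\Lambda$ and $\gamma$ consists of one arc with both ends on $\Lambda$, together with any number of arcs running from $\Lambda$ to $\gamma$. Then $\Lambda$ is a stabilization of $\gamma$.
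\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Choose Legendrian approximations $\Lambda$ and $\Lambda'$ of $T$ and $T'$ in small disjoint neighborhoods, and carry $A$ along so that $\partial A=\Lambda\cup-\Lambda'$. After negative stabilizations, which do not change the positive push-offs, we may assume that both twisting numbers are negative.

Make $A$ convex. Suppose that some dividing arc has both ends on the same boundary component, say $\Lambda$. Choose such an arc which cuts off a half-disk containing no other dividing curves. Let $\gamma$ be obtained by pushing $\Lambda$ into $A$ and around this half-disk. One component of $A\smallsetminus\gamma$ contains the chosen arc, and the other meets $\Gamma$ because $\tw(\Lambda',A)<0$. By (c), we may assume that $\gamma$ is Legendrian, that $\Lambda$ is a stabilization of $\gamma$, and that
\[\tw(\gamma,A)=\tw(\Lambda,A)+1.\]
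All of this takes place in the complement of $W$. By Theorem \ref{thm:lns},
\[\psi^+(\Lambda_+\cup W)\sim H^j\,\psi^+(\gamma_+\cup W),\]
where $j$ is $0$ or $1$ according to the sign of the stabilization. Replace $\Lambda$ by $\gamma$, and $A$ by the annulus between $\gamma$ and $\Lambda'$.

Repeat this step for as long as both twisting numbers are negative and such an arc exists. The sum of the twisting numbers increases each time, so the process stops. If both twisting numbers are still negative at that point, then every dividing curve runs across the annulus. In this case the two boundary components are Legendrian isotopic in the complement of $W$, by (b). Otherwise one twisting number is zero, and Corollary \ref{cor:DS} applies.

In either case, there are a transverse knot $T_0$ and integers $a,b\geq0$ such that
\[\psi^+(T\cup W)\sim H^a\,\psi^+(T_0\cup W)\quad\text{and}\quad\psi^+(T'\cup W)\sim H^b\,\psi^+(T_0\cup W).\]
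By construction, $\SL(T)=\SL(T_0)-2a$ and $\SL(T')=\SL(T_0)-2b$. Hence $a-b=m$, and the theorem follows.
\end{proof}

\end{document}
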